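\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}[1]{\par\noindent\textbf{#1.}\ \ }
\newcommand{\epf}{\mbox{}\nolinebreak\hfill$\square$\par\medbreak}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Sparse recovery under weak moment assumptions:\\ a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lecu\'e and Mendelson on exact reconstruction from heavy-tailed measurements. It suffices to bound the columns of the measurement matrix from above, and to bound the matrix from below at the integer points of an $\ell_1$ ball. A union bound over these points replaces all the empirical process theory in the original argument. The proof also lowers the required number of measurements, gives the optimal dependence on the small-ball probability, and applies to the noisy setup.
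\end{abstract}

\section{Introduction and main results}

Compressed Sensing is concerned with recovering a high-dimensional signal from a few linear measurements, when the signal is known to have few nonzero coordinates. The subject originates in \cite{CRT,Donoho}, and a detailed account may be found in \cite{FR}.

Let $X_1,\ldots,X_N$ be independent copies of a random vector $X\in\R^n$, and let $\Gamma$ be the $N\times n$ \emph{measurement matrix} with rows $X_i/\sqrt N$. Given $\Gamma x_0$, \emph{Basis Pursuit} looks for the unknown $x_0$ by minimizing $\|t\|_1$ subject to $\Gamma t=\Gamma x_0$. Write $\Sigma_s$ for the set of vectors in $\R^n$ with at most $s$ nonzero coordinates.

\begin{Definition}
A matrix $\Gamma$ has the \textbf{exact reconstruction property of order $s$}, or ER($s$), if every $x_0\in\Sigma_s$ is the unique minimizer of $\|t\|_1$ on $\{t:\Gamma t=\Gamma x_0\}$.
\end{Definition}

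A Gaussian matrix has this property with high probability when $N$ is of order $s\log(en/s)$, and no matrix does better \cite{CGLP,FR}. Lecu\'e and Mendelson \cite{LM} showed that far heavier tails are allowed. They required about $\log n$ moments from each coordinate of $X$, together with the following condition.

\begin{Definition}
$X$ satisfies the \textbf{small-ball condition} in $\Sigma_s$ with constants $u,\beta>0$ if $P(|\inr{X,t}|>u\|t\|_2)\geq\beta$ for every nonzero $t\in\Sigma_s$.
\end{Definition}

Our aim is an elementary proof of their theorem, in a slightly stronger form.

\medskip
\noindent\textbf{Theorem A.} {\itshape Let $1\leq s\leq n$ be an integer, and let $\alpha\geq1/2$, $\kappa\geq1$ and $p>0$. Suppose that $X=(x_j)_{j=1}^n$, whose coordinates may be dependent, satisfies:
\begin{enumerate}
\item $\|x_j\|_{L_2}=1$ and $\|x_j\|_{L_q}\leq\kappa q^\alpha$ for all $j$ and all $4\leq q\leq 2p$;
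\item the small-ball condition in $\Sigma_s$ with constants $u$ and $\beta$.
\end{enumerate}
If
\begin{equation}\label{eq:N}
N\geq\max\Big\{\frac{16}{\beta}\,s\log\Big(\frac{3en}{s}\Big),\ 8\kappa^4(8p)^{2\alpha}\Big\},
\end{equation}
then with probability at least $1-e^{-\beta N/16}-ne^{-p}$ the matrix $\Gamma$ has the exact reconstruction property of order $\lfloor u^2\beta s/440\rfloor$.}
\medskip

To obtain \cite[Theorem A]{LM}, take $\kappa=\kappa_1$ and $p=\kappa_2\log(wn)$ in the notation used there. The assumptions on $X$ are then identical, the order of reconstruction is $cu^2\beta s$ in both statements, and $ne^{-p}=1/(w^{\kappa_2}n^{\kappa_2-1})$. There are three differences.
\begin{itemize}
\item The term $2e^{-c\beta^2N}$ in the probability estimate improves to $e^{-\beta N/16}$.
\item The power of $p$ in \eqref{eq:N} drops from $4\alpha-1$ to $2\alpha$. Small values of $p$ cause no loss, since the second term of \eqref{eq:N} is not used when $p\leq2$.
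\item The first term of \eqref{eq:N} contains a factor $\beta^{-1}$. The proof in \cite{LM} assumes $N\geq c\beta^{-2}s\log(en/s)$, although the factor $\beta^{-2}$ is missing from the printed statement. Theorem~C below shows that the statement is false with no such factor, and that $\beta^{-1}$ is the correct one.
\end{itemize}

The original proof begins by bounding $\|\Gamma t\|_2/\|t\|_2$ from below, uniformly on $\Sigma_s$. This is its main probabilistic step. It uses the VC dimension of half-spaces, Dudley's covering estimate, symmetrization, chaining and the bounded differences inequality. The bound is then extended beyond $\Sigma_s$ by Maurey's empirical method \cite{Pisier}, following Oliveira's transfer principle \cite{Oliveira}. The extension requires a bound on the columns of $\Gamma$, which is deduced from Lata{\l}a's theorem on moments of sums \cite{Latala}.

Other approaches work under different assumptions. Dirksen, Lecu\'e and Rauhut \cite{DLR} combine the small-ball inequality of \cite{KM} with the same consequence of Lata{\l}a's theorem and an estimate on order statistics. They reach the better power $2\alpha-1$ of $\log n$, for independent coordinates and with a small-ball condition that goes beyond $\Sigma_s$. Abdalla and K\"ummerle \cite{AK} reduce the number of moments needed in that argument. Van de Geer and Muro \cite{vdGM} obtain almost isometric lower bounds, assuming a tail estimate for every marginal of $X$. All these arguments control an empirical process indexed by an infinite set.

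The observation behind this note is that the uniform bound on $\Sigma_s$ is never needed. After scaling, Maurey's random vector always lies in the finite set
$$
T_s=\{t\in\Z^n:\|t\|_1\leq s\}\subset\Sigma_s,
$$
so $T_s$ can take the place of $\Sigma_s$ in \cite[Theorem B]{LM}.

\medskip
\noindent\textbf{Theorem B.} {\itshape Let $\Gamma$ be any $N\times n$ matrix and let $\lambda,M>0$. Suppose that
\begin{enumerate}
\item[a)] $\|\Gamma t\|_2^2\geq\lambda\|t\|_2^2$ for every $t\in T_s$;
\item[b)] $\|\Gamma e_j\|_2^2\leq M$ for every $1\leq j\leq n$.
\end{enumerate}
Then for every $h\in\R^n$,
\begin{equation}\label{eq:lower}
\|\Gamma h\|_2^2\geq\lambda\|h\|_2^2-\frac{M}{s}\|h\|_1^2,
\end{equation}
and $\Gamma$ satisfies ER($k$) for every integer $0\leq k<\lambda s/(4M)$.}
\medskip

Since $T_s$ has at most $(3en/s)^s$ points, a) can be checked one point at a time. For b), the binomial formula will be enough. The proof of Theorem~A therefore needs no probabilistic tool beyond independence and the inequalities of Markov and Jensen.

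Each ingredient has a precedent. The averaging argument that gives \eqref{eq:lower} is the one in \cite{Oliveira} and \cite[Lemma 2.7]{LM}, and the passage from it to exact reconstruction is standard. Counting the values of Maurey's vector is the classical way to estimate covering numbers of convex hulls \cite{Carl}. Closest in spirit is the work of Livshyts \cite{Livshyts}, who bounds the smallest singular value of a heavy-tailed matrix by random rounding to a lattice and pointwise small-ball estimates. The product inequality \eqref{eq:product} is the device behind Lata{\l}a's upper bound \cite{Latala}, though his theorem is not used. What appears to be new is the use of the counting inside the transfer principle, which removes the empirical process altogether.

Our next result shows that the factor $\beta^{-1}$ in \eqref{eq:N} is necessary.

\medskip
\noindent\textbf{Theorem C.} {\itshape Let $0<\beta\leq1/4$. There is a random vector $X\in\R^n$ that satisfies both assumptions of Theorem~A for all $s$ and $p$, with $\alpha=1/2$, $\kappa=(2\beta)^{-1/2}$ and $u^2\beta=1/8$, and for which the following holds. For every $N$ and every $1\leq k\leq n$, the probability that $\Gamma$ satisfies ER($k$) is at most $2\beta N/k$.}
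\medskip

Section~\ref{sec:AB} contains the entire proof of Theorems A and B. Theorem~C is proved in Section~\ref{sec:C}, and Section~\ref{sec:noisy} records a consequence for noisy measurements. Throughout, $e_1,\ldots,e_n$ is the standard basis of $\R^n$, $h_I$ is the restriction of a vector $h$ to the coordinates in $I$, and $c,c_0,c_1,\ldots$ are positive absolute constants.

\section{Proof of Theorem A and Theorem B}\label{sec:AB}

We begin with the lower bound at the integer points.

\begin{Lemma}\label{lem:grid}
Suppose that $X$ satisfies the small-ball condition in $\Sigma_s$ with constants $u$ and $\beta$, and that $\beta N\geq16s\log(3en/s)$. Then with probability at least $1-e^{-\beta N/16}$,
$$
\|\Gamma t\|_2^2\geq\frac{u^2\beta}{2}\|t\|_2^2\quad\text{for every }t\in T_s.
$$
\end{Lemma}

\pf{Proof} Fix a nonzero $t\in T_s$ and let $B$ be the number of indices $i$ with $|\inr{X_i,t}|>u\|t\|_2$. Since $\|\Gamma t\|_2^2\geq u^2\|t\|_2^2B/N$, the inequality can fail at $t$ only if $B<\beta N/2$. By Markov's inequality and independence,
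$$
P(B<\beta N/2)\leq2^{\beta N/2}\,\E2^{-B}\leq2^{\beta N/2}(1-\beta/2)^N\leq(2/e)^{\beta N/2}\leq e^{-\beta N/8}.
$$
Every point of $T_s$ is a sum of $s$ vectors chosen, with repetition, from $0,\pm e_1,\ldots,\pm e_n$. Hence
$$
|T_s|\leq\binom{2n+s}{s}\leq\Big(\frac{3en}{s}\Big)^s\leq e^{\beta N/16},
$$
and the union bound completes the proof.
\epf

Next, we pass from the integer points to all of $\R^n$.

\medskip
\pf{Proof of Theorem B} By homogeneity, it is enough to prove \eqref{eq:lower} when $\|h\|_1=s$. Let $Y$ take the value $\sgn(h_j)e_j$ with probability $|h_j|/s$, and let $Z$ be the sum of $s$ independent copies of $Y$. Then $Z\in T_s$ and $\E Z=h$. Using in turn Jensen's inequality, a), the additivity of variance and b),
$$
\lambda\|h\|_2^2\leq\lambda\E\|Z\|_2^2\leq\E\|\Gamma Z\|_2^2
=\|\Gamma h\|_2^2+s\big(\E\|\Gamma Y\|_2^2-\|\E\Gamma Y\|_2^2\big)
\leq\|\Gamma h\|_2^2+sM,
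$$
which is \eqref{eq:lower}.

Now let $x_0$ be supported on a set $I$ with $|I|<\lambda s/(4M)$, and let $h\neq0$ satisfy $\Gamma h=0$. By \eqref{eq:lower},
$$
\|h_I\|_1^2\leq|I|\,\|h\|_2^2\leq\frac{|I|M}{\lambda s}\|h\|_1^2<\frac14\|h\|_1^2.
$$
Therefore $\|x_0+h\|_1\geq\|x_0\|_1+\|h\|_1-2\|h_I\|_1>\|x_0\|_1$.
\epf

It remains to bound a single column.

\begin{Lemma}\label{lem:column}
Let $\alpha\geq1/2$, $\kappa\geq1$ and $p>0$. Let $\xi_1,\ldots,\xi_N$ be independent copies of a random variable $\xi$ with $\E\xi^2=1$ and $\|\xi\|_{L_q}\leq\kappa q^\alpha$ for $4\leq q\leq2p$. If $N\geq8\kappa^4(8p)^{2\alpha}$, then $V=N^{-1}\sum_{i=1}^N\xi_i^2$ satisfies $P(V>e^4)\leq e^{-p}$.
\end{Lemma}

\pf{Proof} Put $m=\lceil p/2\rceil$ and $a=e4^\alpha\kappa^2$. If $k$ is an integer with $2\leq k\leq m$, then $m\leq p$, $a^k\leq a^{2(k-1)}$ and $k^k\leq(2m)^{k-1}$. Together with $\binom mk\leq(em/k)^k$, this gives
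$$
\binom mk\E\xi^{2k}\leq(am)^k(k^k)^{2\alpha-1}
\leq m\Big(\frac{a^2(2m)^{2\alpha}}{2}\Big)^{k-1}\leq m\Big(\frac N2\Big)^{k-1},
$$
because $a^2(2m)^{2\alpha}=e^2\kappa^4(8m)^{2\alpha}\leq N$. By the binomial formula,
$$
\E\Big(1+\frac{\xi^2}{N}\Big)^m\leq1+\frac mN+\frac mN\sum_{k=2}^m2^{1-k}\leq e^{2m/N}.
$$
Since
\begin{equation}\label{eq:product}
V\leq\prod_{i=1}^N\Big(1+\frac{\xi_i^2}{N}\Big),
\end{equation}
independence yields $\E V^m\leq e^{2m}$. Hence $P(V>e^4)\leq e^{-2m}\leq e^{-p}$.
\epf

\pf{Proof of Theorem A} Apply Lemma~\ref{lem:grid}, and apply Lemma~\ref{lem:column} with $\xi=x_j$ and $V=\|\Gamma e_j\|_2^2$ for each $j$. With probability at least $1-e^{-\beta N/16}-ne^{-p}$, the assumptions of Theorem~B hold with $\lambda=u^2\beta/2$ and $M=e^4$. On that event $\Gamma$ satisfies ER($k$) for every $k<u^2\beta s/(8e^4)$, and $8e^4<440$.
\epf

\section{Proof of Theorem C}\label{sec:C}

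The example is a Gaussian matrix in which each row is erased with probability $1-2\beta$. Let $G$ be a standard Gaussian vector in $\R^n$, let $\eta$ be an independent $\{0,1\}$-valued variable with mean $2\beta$, and set
$$
X=(2\beta)^{-1/2}\eta\,G,\qquad u=(8\beta)^{-1/2}.
$$
Then $\|x_j\|_{L_2}=1$ and $\|x_j\|_{L_q}\leq(2\beta)^{-1/2}\sqrt q$ for all $q\geq2$. If $g$ is a standard Gaussian variable, then for every $t\neq0$,
$$
P(|\inr{X,t}|>u\|t\|_2)=2\beta\,P(|g|>1/2)\geq\beta.
$$
A matrix that satisfies ER($k$) has no nonzero vector of $\Sigma_k$ in its kernel. Its rank is therefore at least $k$, and so is the number of its nonzero rows. The expected number of nonzero rows of $\Gamma$ is $2\beta N$, and the claim follows from Markov's inequality.
\epf

To see what this means for Theorem~A, take $s=n$ and $p=2\log(2n)$, and let $n\to\infty$ with $\beta$ fixed. Every power of $p$ is then negligible compared with $s\log(en/s)=n$. By Theorem~C, reconstruction of order $\lfloor c_1u^2\beta s\rfloor=\lfloor c_1n/8\rfloor$ with probability at least $1/2$ requires $N\geq c_2n/\beta$. So the coefficient of $s\log(en/s)$ cannot be an absolute constant: it must be at least of order $\beta^{-1}$.

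\section{Results for noisy measurements}\label{sec:noisy}

When the measurements are noisy, error bounds for the LASSO and the Dantzig selector are expressed through the compatibility constant \cite{vdG} or the restricted eigenvalue constant \cite{BRT}. For a set $S\subset\{1,\ldots,n\}$ and $L>0$, both are bounded from below by the infimum of $\|\Gamma h\|_2/\|h\|_2$ over the nonzero vectors of the cone
$$
C(S,L)=\{h\in\R^n:\|h_{S^c}\|_1\leq L\|h_S\|_1\}.
$$
The next statement thus recovers the positive part of \cite[Theorem E]{LM}, up to the values of the absolute constants.

\medskip
\noindent\textbf{Theorem D.} {\itshape In the setting of Theorem~A, the following holds with probability at least $1-e^{-\beta N/16}-ne^{-p}$. Whenever $(1+L)^2|S|\leq u^2\beta s/220$ and $h\in C(S,L)$,
$$
\|\Gamma h\|_2^2\geq\frac{u^2\beta}{4}\|h\|_2^2.
$$}

\pf{Proof of Theorem D} Every $h\in C(S,L)$ satisfies $\|h\|_1^2\leq(1+L)^2|S|\,\|h\|_2^2$. On the event from the proof of Theorem~A, insert this in \eqref{eq:lower} with $\lambda=u^2\beta/2$ and $M=e^4$, and note that $e^4/220<1/4$.
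\epf

\end{document}
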